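\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\let\<\langle
\let\>\rangle

\title{Stability and instability of $G_2$-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We settle two questions of Donaldson on the boundary value problem for
torsion-free $G_2$-structures. If the boundary is strictly mean convex in his
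sense, every solution is a strict local maximum of Hitchin's volume modulo
diffeomorphisms, and its obstruction space vanishes. In general both properties
fail, even for flat structures with connected boundary.
\end{abstract}

\section{Introduction}

On a closed $7$-manifold, Hitchin \cite{Hi} characterized the torsion-free
$G_2$-structures as the critical points of the volume among the closed
$G_2$-structures of a given cohomology class. The Hessian at such a point is
negative transversally to the action of the diffeomorphisms. This gives a
variational explanation of the local structure of the moduli space.

Donaldson \cite{D1,D2} carried this picture over to a compact manifold $M$ with
boundary. One looks for a torsion-free $3$-form $\varphi$ whose restriction to
$\partial M$ and whose relative cohomology class are prescribed. He proved that
the problem is elliptic modulo the diffeomorphisms fixing the boundary. Its
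deformation theory is governed by a finite dimensional space $\cH_\varphi$, the
null space of the Hessian modulo these diffeomorphisms. When $\cH_\varphi=0$,
every small perturbation of the boundary data can be filled in. The following
two questions, which we state in our own words, are left open in his papers.
\begin{enumerate}
\item[(A)] Is the Hessian of the volume always nonpositive?
\item[(B)] Does $\cH_\varphi$ always vanish when $\partial M$ is connected?
\end{enumerate}
Connectedness is needed in (B): in the region between two spheres of $\R^7$, the
inner sphere can be translated. As far as we know, answers were available only
in special situations. Donaldson treats domains in a closed $G_2$-manifold or in
$\R^7$, where a variation can be extended by zero, and products of a Calabi--Yau
threefold with an interval. In \cite{D2} he also introduces a notion of mean
convexity which depends only on the boundary $3$-form.

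Spin geometry has its own method for passing from the boundary to the interior.
Building on work of Hijazi, Montiel and Zhang \cite{HMZ1,HMZ2}, Raulot \cite{Ra}
solves the Dirac equation under the MIT bag condition and inserts the solution
in the spinorial Reilly formula. On an $n$-manifold with nonnegative scalar
curvature and nonnegative, nonzero mean curvature $H$, he shows in this way that
every solution of
\begin{equation}\label{de}
\mathbf{D}\Phi=\frac{n-1}{2}H\Phi
\end{equation}
on the boundary extends to a parallel spinor. Here $\mathbf D$ is the extrinsic
Dirac operator. The method is developed further in \cite{HM}.

We use this method to fix the gauge in Donaldson's problem. On a
$G_2$-manifold, a spinor consists of a function and a vector field. The MIT
condition thus produces a \emph{complex} infinitesimal diffeomorphism, which does
not fix the boundary. Subtracting it from a given variation turns the Hessian
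into minus a sum of squares and a boundary term without derivatives. It follows
that both questions have a positive answer when the boundary is strictly mean
convex in Donaldson's sense, and in fact under a weaker inequality
(Theorem~\ref{main}). No ambient manifold, symmetry or topological condition is
required. We deduce that such a structure is a strict local maximum of the
volume, and that its deformations are unobstructed.

The final section shows that the answer to (A) and (B) is negative in general
(Theorem~\ref{main2}). The examples are flat and explicit, and they come from a
solution of \eqref{de} which is not the restriction of a parallel spinor. The
answer to (A) is negative even for a ball immersed in $\R^7$.

\section{Geometric Preliminaries}

Throughout, $M$ is a compact connected $7$-manifold with nonempty smooth
boundary, and $\iota:\partial M\to M$ is the inclusion. We refer to \cite{Br,Hi}
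for the basic facts on $G_2$-structures. Such a structure is a $3$-form which, at
each point and in a suitable coframe, reads
\[
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\]
The coframe is orthonormal and oriented for a metric $g$ determined by
$\varphi$, and
\[
*\varphi=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\]
The cross product is given by $\<X\times Y,Z\>=\varphi(X,Y,Z)$. We assume that
$\varphi$ is \emph{torsion-free}, that is $d\varphi=0$ and $d{*\varphi}=0$. Then
$\varphi$ is parallel and $g$ is Ricci flat. For a vector field $v$ we put
\[
\curl v=\sum_i e_i\times\nabla_{e_i}v .
\]
Up to sign this is dual to $dv^\flat\wedge *\varphi$, so $\dv\curl v=0$. Linear
operations are extended complex linearly and inner products are extended to
Hermitian ones. The $L^2$-norm on $M$ is written $\|\cdot\|$.

The $3$-forms split as $\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, where
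$\Lambda^3_1=\R\varphi$ and $\Lambda^3_7=\{X\hook *\varphi\}$. In the direction of
a $3$-form $\sigma$, the derivative of the volume form is
$\frac13\sigma\wedge*\varphi$, and the derivative of
$\varphi\mapsto *_\varphi\varphi$ is $*\cI\sigma$, where
$\cI=\frac43\pi_1+\pi_7-\pi_{27}$. Consider the spaces of real smooth forms
\[
\cZ=\{d\alpha:\ \alpha\in\Omega^2(M),\ \iota^*\alpha=0\},\qquad
\cZ_0=\{\cL_v\varphi:\ v_{|\partial M}=0\}\subset\cZ .
\]
The closed $3$-forms with the same boundary data as $\varphi$ are, by
definition, those of $\varphi+\cZ$. Put
$Q(\sigma,\sigma')=\int_M\<\cI\sigma,\sigma'\>$ and $Q(\sigma)=Q(\sigma,\sigma)$.
For small $\sigma\in\cZ$ we have
\begin{equation}\label{taylor}
\Vol(\varphi+\sigma)=\Vol(\varphi)+\tfrac16Q(\sigma)
+O\big(\|\sigma\|_{C^0}\|\sigma\|^2\big).
\end{equation}
Donaldson's space is that of the solutions of the linearized problem modulo
gauge:
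\[
\cH_\varphi=\{\sigma\in\cZ:\ d{*\cI\sigma}=0\}/\cZ_0 .
\]
By naturality, $*\cI(\cL_v\varphi)=\cL_v{*\varphi}$, which is a closed form.
Stokes' formula then gives $Q(\sigma,\cL_v\varphi)=0$ for $\sigma\in\cZ$. This
holds for \emph{every} complex vector field $v$, whatever its boundary values.
Hence
\begin{equation}\label{orth}
Q(\sigma-\cL_v\varphi)=Q(\sigma)+Q(\cL_v\varphi)\qquad(\sigma\in\cZ).
\end{equation}

To a $3$-form $\sigma$ we attach a function $a(\sigma)$ and a vector field
$Y(\sigma)$ by
\[
a(\sigma)=\tfrac13\<\sigma,\varphi\>,\qquad
\<Y(\sigma),X\>=\tfrac12\<\sigma,X\hook*\varphi\> .
\]
Since $|\varphi|^2=7$ and $|X\hook*\varphi|^2=4|X|^2$, we have
$|\pi_1\sigma|^2=\frac97|a(\sigma)|^2$ and $|\pi_7\sigma|^2=|Y(\sigma)|^2$.
Therefore
\begin{equation}\label{point}
\<\cI\sigma,\sigma\>=3|a(\sigma)|^2+2|Y(\sigma)|^2-|\sigma|^2 .
\end{equation}

\begin{lemma}\label{alg}
For every complex vector field $v$, we have $a(\cL_v\varphi)=\dv v$,
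$Y(\cL_v\varphi)=\curl v$ and
\begin{equation}\label{norm}
|\cL_v\varphi|^2=|\dv v|^2+|\curl v|^2+|\nabla v|^2+\tr(\nabla v\circ\nabla\bar v).
\end{equation}
\end{lemma}

\noindent{\it Proof:} We may take $v$ real. With $B=\nabla v$, we have
$\cL_v\varphi=\sum_ie^i\wedge(Be_i\hook\varphi)$, and all the quantities involved
are $G_2$-equivariant in $B$. The space $\mathrm{End}(\R^7)$ is the sum of four
inequivalent irreducible modules, of dimensions $1$, $27$, $14$ and $7$. By
Schur's lemma, it suffices to test the identities on
\[
B=\mathrm{Id},\qquad B=e^1\otimes e_1,\qquad B\in\mathfrak g_2,\qquad
B=e^1\otimes e_2 .
\]
The corresponding $3$-forms are $3\varphi$, $e^{123}+e^{145}+e^{167}$, $0$ and
$e^{146}-e^{157}$. In the last case $\curl v=e_3$ and
$\<e^{146}-e^{157},e_3\hook*\varphi\>=2$. The first two identities follow.
Equation \eqref{norm} reads successively $63=49+0+7+7$, $3=1+0+1+1$,
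$0=|B|^2-|B|^2$ and $2=0+1+1+0$. \hfill$\square$

\medskip
In particular $|\cL_vg|^2\le 2|\cL_v\varphi|^2$ for real $v$. Moreover
\eqref{point} and \eqref{norm} give
\begin{equation}\label{split}
\begin{split}
Q(\cL_v\varphi)={}&\int_M\big(|\dv v|^2+|\curl v|^2-|\nabla v|^2\big)\\
&+\int_M\big(|\dv v|^2-\tr(\nabla v\circ\nabla\bar v)\big).
\end{split}
\end{equation}
Each of these integrals is computed by a Reilly formula.

Let $\nu$ be the inward unit normal, $A=-\nabla\nu$ the Weingarten map, also seen
as a bilinear form, and $H=\frac16\tr A$. The formula $JX=\nu\times X$ defines an
orthogonal almost complex structure on $\partial M$. Along the boundary we write
$v=u\nu+w$ with $w$ tangent. Since $g$ is Ricci flat, the second integrand in
\eqref{split} is the divergence of $(\dv v)\bar v-\nabla_{\bar v}v$. The outward
normal component of this field is
$6H|u|^2+A(w,\bar w)-\bar u\dv_{\partial M}w+\bar w(u)$. We obtain the vector
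field form of Reilly's formula \cite{Re}:
\begin{equation}\label{reilly1}
\begin{split}
\int_M\big(|\dv v|^2&-\tr(\nabla v\circ\nabla\bar v)\big)\\
&=\int_{\partial M}\big(6H|u|^2+A(w,\bar w)
-2\,\mathrm{Re}(\bar u\dv_{\partial M}w)\big).
\end{split}
\end{equation}

The complex spinor bundle is $\Sigma M=(\R\oplus TM)\otimes\C$, with Clifford
multiplication and Dirac operator (see \cite{Ka})
\begin{align*}
\gamma(X)(f,v)&=(-g(X,v),\ fX+X\times v),\\
D(f,v)&=(-\dv v,\ \nabla f+\curl v).
\end{align*}
The extrinsic Dirac operator $\mathbf D$ of the boundary anticommutes with
$\gamma(\nu)$. If $e_1,\dots,e_6$ is an orthonormal frame of $T\partial M$, it
satisfies
\begin{equation}\label{bord}
\mathbf D\Psi-3H\Psi=-\gamma(\nu)\sum_{j=1}^6\gamma(e_j)\nabla_{e_j}\Psi .
\end{equation}
As the scalar curvature vanishes, the spinorial Reilly formula \cite{HMZ1,Ra} is
\begin{equation}\label{reilly2}
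\int_M\big(|D\Psi|^2-|\nabla\Psi|^2\big)
=\int_{\partial M}\big(3H|\Psi|^2-\<\mathbf D\Psi,\Psi\>\big).
\end{equation}

\section{Manifolds with mean convex boundary}

The relevant curvature of the boundary is the quadratic form
\[
\cA(X)=6H|X|^2+A(X,X)+A(JX,JX),\qquad X\in T\partial M .
\]
Its trace is $48H$, so $\cA\ge0$ implies $H\ge0$. Our first result is the
following.

\begin{theorem}\label{main}
Let $\varphi$ be a torsion-free $G_2$-structure on a compact connected manifold
$M$ with nonempty boundary. If $\cA\geq0$ on $\partial M$, then $Q\le0$ on $\cZ$.
If moreover $\cA$ is positive definite at one point, then $\cH_\varphi=0$ and
there is $c>0$ such that
\begin{equation}\label{coercive}
Q(\sigma)\le-c\inf_{\sigma_0\in\cZ_0}\|\sigma-\sigma_0\|^2
\qquad\text{for all }\sigma\in\cZ .
\end{equation}
\end{theorem}

The proof uses the MIT bag condition, given by the pointwise projection
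$P^+=\frac12(\mathrm{Id}+i\gamma(\nu))$. We need the following known fact, which
requires no curvature assumption (see \cite{HMZ2}, \cite[Lemma 2]{Ra} and
\cite{HM}).

\begin{lemma}\label{mit}
On a compact connected Riemannian spin manifold with nonempty boundary, for
every smooth spinor field $\Xi$ there is a unique smooth spinor field $\Psi$ with
$D\Psi=\Xi$ on $M$ and $P^+\Psi=0$ along $\partial M$.
\end{lemma}

\noindent{\it Proof of Theorem~\ref{main}:} Let $\sigma=d\alpha\in\cZ$, and let
$\Psi=(f,v)$ be given by Lemma~\ref{mit} for $\Xi=(-a(\sigma),Y(\sigma))$. The
boundary condition is $\gamma(\nu)\Psi=i\Psi$. With $v=u\nu+w$ as above, the
problem reads
\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
\dv v=a(\sigma),\quad \nabla f+\curl v=Y(\sigma)&\quad\text{on }M,\\[2pt]
f=iu,\quad Jw=iw&\quad\text{along }\partial M .
\end{array}\right.
\end{equation}
Thus $w=X-iJX$ with $X=\mathrm{Re}\,w$, and along the boundary
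\[
|\Psi|^2=2|u|^2+2|X|^2,\qquad A(w,\bar w)=A(X,X)+A(JX,JX).
\]
Put $\tau=\sigma-\cL_v\varphi$. By Lemma~\ref{alg}, $a(\tau)=0$ and
$Y(\tau)=\nabla f$, so \eqref{point} gives
\begin{equation}\label{Qtau}
Q(\tau)=2\|\nabla f\|^2-\|\tau\|^2 .
\end{equation}

For every real function $h$, we have
$*(\nabla h\hook*\varphi)=\pm dh\wedge\varphi$. Since $\iota^*\alpha=0$,
\[
\int_M\<Y(\sigma),\nabla h\>=\pm\frac12\int_Md\alpha\wedge dh\wedge\varphi=0 .
\]
Taking for $h$ the real and imaginary parts of $f$, we deduce from \eqref{bvp}
that
\begin{equation}\label{cross}
\int_M\<\curl v,\nabla f\>=-\|\nabla f\|^2 .
\end{equation}

We now evaluate the two integrals in \eqref{split}. The first integrand equals
\[
|D\Psi|^2-|\nabla\Psi|^2-2\,\mathrm{Re}\<\curl v,\nabla f\>.
\]
Along the boundary, $\Psi$ and $\mathbf D\Psi$ lie in opposite eigenspaces of
$i\gamma(\nu)$, so $\<\mathbf D\Psi,\Psi\>=0$. By \eqref{reilly2} and
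\eqref{cross}, the first integral is
\begin{equation}\label{first}
2\|\nabla f\|^2+\int_{\partial M}6H\big(|u|^2+|X|^2\big).
\end{equation}
For the second one, we have $Jw=\nu\times v$. The symmetry of $A$ gives
\begin{align*}
\dv_{\partial M}(Jw)&=\sum_{j=1}^6\big(-\varphi(Ae_j,v,e_j)
+\varphi(\nu,\nabla_{e_j}v,e_j)\big)\\
&=-\<\curl v,\nu\> .
\end{align*}
The boundary conditions then yield $\dv_{\partial M}w=i\<\curl v,\nu\>$ and
$\bar u=i\bar f$. Using $\dv\curl v=0$ and \eqref{cross}, we find
\begin{align*}
-\int_{\partial M}\bar u\dv_{\partial M}w
&=\int_{\partial M}\bar f\,\<\curl v,\nu\>\\
&=-\int_M\<\curl v,\nabla f\>=\|\nabla f\|^2 .
\end{align*}
By \eqref{reilly1}, the second integral in \eqref{split} is therefore
\begin{equation}\label{second}
2\|\nabla f\|^2+\int_{\partial M}\big(6H|u|^2+A(X,X)+A(JX,JX)\big).
\end{equation}
According to \eqref{orth}, $-Q(\sigma)=Q(\cL_v\varphi)-Q(\tau)$. Adding
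\eqref{first} and \eqref{second} and subtracting \eqref{Qtau}, we reach the
identity
\begin{equation}\label{key}
-Q(\sigma)=\|\tau\|^2+2\|\nabla f\|^2
+\int_{\partial M}\big(12H|u|^2+\cA(X)\big).
\end{equation}
No curvature assumption on the boundary has been used so far. If $\cA\geq0$,
every term on the right is nonnegative, which proves the first assertion.

Assume in addition that $\cA$ is positive definite at some point. Then $\cA$ and
$H$ are uniformly positive on a nonempty open set $U\subset\partial M$. With
constants $C$ independent of $\sigma$, Identity \eqref{key} gives
\begin{equation}\label{est1}
\|\tau\|^2+\|\nabla f\|^2+\int_U|\Psi|^2\le -C\,Q(\sigma).
\end{equation}
Write $\Psi=\Psi_1+i\Psi_2$, where $\Psi_k=(f_k,v_k)$ is real. As $\sigma$ is
real, we have $\cL_{v_2}\varphi=-\mathrm{Im}\,\tau$, so that
$\|\cL_{v_2}g\|\le C\|\tau\|$.

A Killing field which vanishes on $U$ is zero. Indeed, at a point of $U$ its
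derivative is skew-symmetric and vanishes on a hyperplane, hence it vanishes.
Korn's inequality $\|v_2\|_{H^1}\le C(\|\cL_{v_2}g\|+\|v_2\|)$ (see \cite{CJ})
and Rellich's theorem thus imply, by the usual contradiction argument, that
\[
\|v_2\|_{H^1}\le C\big(\|\cL_{v_2}g\|+\|v_2\|_{L^2(U)}\big).
\]
Similarly $\|f_2\|_{H^1}\le C(\|\nabla f_2\|+\|f_2\|_{L^2(U)})$. From
\eqref{est1} we get
\begin{equation}\label{est2}
\|\tau\|^2+\|\Psi_2\|_{H^1}^2\le-C\,Q(\sigma).
\end{equation}
The imaginary part of the MIT condition is $\Psi_1=\gamma(\nu)\Psi_2$. Fix a
smooth extension $\tilde\nu$ of $\nu$ to $M$, and let $v_0$ be the vector part of
$\Psi_1-\gamma(\tilde\nu)\Psi_2$. This is a smooth real vector field vanishing
along $\partial M$, and $\|v_1-v_0\|_{H^1}\le C\|\Psi_2\|_{H^1}$. Since
\[
\sigma-\cL_{v_0}\varphi=\mathrm{Re}\,\tau+\cL_{v_1-v_0}\varphi ,
\]
Estimate \eqref{est2} gives $\|\sigma-\cL_{v_0}\varphi\|^2\le-C\,Q(\sigma)$. This
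proves \eqref{coercive}. Finally, if $d{*\cI\sigma}=0$, then $Q(\sigma)=0$ by
Stokes' formula, and so $\sigma=\cL_{v_0}\varphi\in\cZ_0$. Hence
$\cH_\varphi=0$. \hfill$\square$

\begin{remark}\label{convex}
{\rm In \cite{D2}, the boundary is called mean convex when the $(2,2)$-form
$d\tilde\rho$ is semipositive, and strictly mean convex when it is positive. Here
$\iota^*\varphi+i\tilde\rho$ is the complex volume form determined by
$\iota^*\varphi$. Up to the sign fixed by the orientation, $\tilde\rho$ is
$\iota^*(\nu\hook*\varphi)$, so $d\tilde\rho$ is the restriction of
$\cL_\nu{*\varphi}$. Its value on a complex $2$-plane of $T\partial M$ is the
trace of $A$ on that plane. Let $X_1,X_2,X_3$ be a unitary frame and put
$t_k=A(X_k,X_k)+A(JX_k,JX_k)$. Mean convexity says that $t_k+t_l\ge0$ for
$k\ne l$, whereas
\[
\cA(X_1)=(t_1+t_2)+(t_1+t_3).
\]
Thus mean convexity implies $\cA\ge0$, and strict mean convexity implies $\cA>0$.
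In particular, Theorem~\ref{main} applies to \emph{every} torsion-free filling of
strictly mean convex boundary data.}
\end{remark}

\begin{remark}
{\rm The hypothesis $\cA\ge0$ is stronger than $H\ge0$. We do not know whether
the latter is enough.}
\end{remark}

Estimate \eqref{coercive} controls the volume itself, and not only its Hessian.

\begin{corollary}
Assume that $\cA\ge0$ and that $\cA$ is positive definite at one point. Then every
$\varphi'\in\varphi+\cZ$ close enough to $\varphi$ in $C^4$ satisfies
$\Vol(\varphi')\le\Vol(\varphi)$. Equality holds only if $F^*\varphi'=\varphi$ for
a diffeomorphism $F$ which is the identity on $\partial M$.
\end{corollary}

\noindent{\it Proof:} Let $Kv=\cL_v\varphi$ and let $K^*$ be its formal adjoint.
Since $|\cL_vg|^2\le2|Kv|^2$, the operator $K^*K$ is strongly elliptic, and it is
injective under the Dirichlet condition. It is thus an isomorphism from the space
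$E$ of $C^{2,1/2}$ vector fields vanishing on $\partial M$ onto the $C^{0,1/2}$
vector fields. Extend $g$ slightly beyond the boundary. For small $v\in E$, the
map $F_v=\exp v$ is then a diffeomorphism of $M$ fixing $\partial M$.

The map $(v,\varphi')\mapsto K^*(F_v^*\varphi'-\varphi)$ is of class $C^1$ from a
neighbourhood of $(0,\varphi)$ in $E\times C^4$ to $C^{0,1/2}$. Its derivative in
$v$ at that point is $K^*K$. By the implicit function theorem there is a small
$v\in E$ such that $\sigma=F_v^*\varphi'-\varphi$ satisfies $K^*\sigma=0$. So
$\sigma$ is $L^2$-orthogonal to $\cZ_0$.

The homotopy formula for $t\mapsto F_{tv}$ shows that $\sigma=d\alpha$, with
$\alpha$ of class $C^1$ and $\iota^*\alpha=0$. By approximation, \eqref{taylor}
and \eqref{coercive} apply to $\sigma$. As $\sigma$ is uniformly small, they give
\[
\Vol(\varphi')=\Vol(\varphi+\sigma)\le\Vol(\varphi)-\tfrac c{12}\|\sigma\|^2,
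\]
and the result follows. \hfill$\square$

\medskip
Donaldson's deformation theorem \cite{D1} states the following. If
$\cH_\varphi=0$, then for every closed $3$-form $\vartheta$ which is small enough
in a Sobolev norm of high order, the class $\varphi+\vartheta+\cZ$ contains a
torsion-free $G_2$-structure near $\varphi$. It is unique near $\varphi$ up to
diffeomorphisms fixing the boundary. Together with Theorem~\ref{main} and
Remark~\ref{convex}, this gives:

\begin{corollary}
Near any torsion-free $G_2$-structure with strictly mean convex boundary, the
boundary value problem has a solution for all nearby boundary data. This
solution is locally unique up to diffeomorphisms fixing the boundary.
\end{corollary}

\section{Manifolds with concave boundary}

We now show that the assumption on the boundary cannot be dropped. Let $S$ be
obtained from a regular octagon of side $2$ in the $(x_1,x_2)$-plane by
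identifying opposite sides by translations. The eight vertices become a single
cone point $o$ of angle $6\pi$. Away from $o$, the surface is flat and
$dx_1,dx_2$ are parallel. Around $o$ there are polar coordinates
$(\varrho,\theta)\in(0,1)\times\R/6\pi\Z$ with
$dx_1+i\,dx_2=d(\varrho e^{i\theta})$. For $0<r<\frac12$, put
\[
M_r=\big(S\setminus\{\varrho<r\}\big)\times(\R/2\pi\Z)\times(\R^4/\Z^4).
\]
We write $z=x_3$ for the coordinate on the circle and $y=(x_4,\dots,x_7)$. Let
$\varphi$ be the standard form in the coframe $e^i=dx_i$. It is torsion-free and
flat. The boundary of $M_r$ is a $6$-torus, hence connected, and its only nonzero
principal curvature is $-1/r$.

\begin{theorem}\label{main2}
Let $r_0=\sqrt2/3$.
\begin{enumerate}
\item On $M_{r_0}$ we have $\cH_\varphi\ne0$. Moreover the boundary value problem
is obstructed: there is a $2$-form $\beta$ for which no family of torsion-free
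structures $\varphi_t\in\varphi+t\,d\beta+\cZ$ with $\varphi_0=\varphi$ is
differentiable at $t=0$ in the $C^0$-norm.
\item If $r<r_0$ is close enough to $r_0$, there is $\sigma\in\cZ$ on $M_r$ with
$Q(\sigma)>0$. In particular, $\varphi$ is not a local maximum of the volume in
$\varphi+\cZ$.
\end{enumerate}
\end{theorem}

Call \emph{vertical} the vectors tangent to $\R^4/\Z^4$, and let $e_1,\dots,e_7$
be the parallel frame. On vertical vectors, the maps $I_k=e_k\times\cdot$, for
$k=1,2,3$, are anticommuting orthogonal complex structures with $I_1I_2=-I_3$.
They describe the Clifford multiplication of the spinors $(0,v)$ with $v$
vertical. Put
\[
I_\varrho=\cos\theta\,I_1+\sin\theta\,I_2,\qquad
I_\theta=-\sin\theta\,I_1+\cos\theta\,I_2=e^{-\theta I_3}I_2 .
\]
Then $I_\varrho I_\theta=-I_3$ and $I_\varrho I_3=I_\theta$. Since the boundary
covers a circular cylinder three times, it carries the following solutions.

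\begin{lemma}\label{spinor}
Let $\lambda=(r^2+\frac1{36})^{1/2}$, $\mu=\frac12-\lambda$ and
$L=\lambda^{-1}(\frac16I_3-rI_2)$. The formula
\[
\chi=e^{-\theta I_3/2}\,e^{(\theta/6+z)L}\,e_4
\]
defines a unit vertical vector field along $\partial M_r$, with
$\partial_z^2\chi=-\chi$ and
\begin{equation}\label{chi}
I_3\partial_\theta\chi-rI_\theta\partial_z\chi=\mu\chi .
\end{equation}
The spinor $\Phi=(0,\chi)$ satisfies $\mathbf D\Phi-3H\Phi=\frac\mu r\Phi$.
\end{lemma}

\noindent{\it Proof:} The map $L$ is skew-symmetric and $L^2=-1$. Both
exponentials change sign when $\theta$ increases by $6\pi$, so $\chi$ is well
defined. It has length one and $\partial_z^2\chi=-\chi$. Write
$\chi=e^{-\theta I_3/2}\xi$. As $I_\theta e^{-\theta I_3/2}=e^{-\theta I_3/2}I_2$,
the left-hand side of \eqref{chi} is
\[
e^{-\theta I_3/2}\big(\tfrac12\xi+I_3\partial_\theta\xi-rI_2\partial_z\xi\big)
=e^{-\theta I_3/2}\big(\tfrac12+\lambda L^2\big)\xi=\mu\chi .
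\]
The inward normal is $\nu=\partial_\varrho$. By \eqref{bord}, the vector part of
$\mathbf D\Phi-3H\Phi$ is
\[
-I_\varrho\big(r^{-1}I_\theta\partial_\theta\chi+I_3\partial_z\chi\big)
=r^{-1}I_3\partial_\theta\chi-I_\theta\partial_z\chi ,
\]
and its scalar part is zero. \hfill$\square$

\medskip
Note that $\mu=0$ exactly when $r=r_0$, and that $\mu>0$ for $r<r_0$. For
$r=r_0$, the spinor $\Phi$ solves \eqref{de} although it is not constant. By
\cite{Ra}, this could not happen if the mean curvature were positive.

\medskip
\noindent{\it Proof of Theorem~\ref{main2}:} Let $\eta(\varrho)$ be a cut-off
function equal to $1$ for $\varrho\le\frac34$ and to $0$ for
$\varrho\ge\frac9{10}$. Put $v=\eta\chi$ and $\zeta=-I_3\partial_z\chi$, and define
\[
\alpha_r=v\hook\varphi+d(\eta\,\zeta^\flat)
+\mu\,\eta\,d\theta\wedge(\partial_z\chi)^\flat .
\]
We claim that $\iota^*\alpha_r=0$. Since
$v\hook\varphi=-\sum_{k=1}^3dx_k\wedge(I_kv)^\flat$, we have
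$\iota^*\alpha_r=-\sum_{l=4}^7b_l\wedge dx_l$, where $b$ is the $\R^4$-valued
$1$-form
\begin{align*}
b&=rI_\theta\chi\,d\theta+I_3\chi\,dz-d\zeta-\mu\,\partial_z\chi\,d\theta\\
&=\big(rI_\theta\chi+I_3\partial_\theta\partial_z\chi
-\mu\,\partial_z\chi\big)\,d\theta .
\end{align*}
The last expression vanishes, as one sees by differentiating \eqref{chi} in $z$.
Hence
\[
\sigma_r=d\alpha_r=\cL_v\varphi+\mu\,\kappa_r\in\cZ,
\qquad\text{where }
\kappa_r=d\big(\eta\,d\theta\wedge(\partial_z\chi)^\flat\big).
\]

We begin with (2). The endomorphism $\nabla v$ takes vertical values and vanishes
on vertical vectors, so the second integral in \eqref{split} is zero. By
\eqref{reilly2} applied to $(0,v)$ and by Lemma~\ref{spinor}, the first one is
$-\frac\mu r\Vol(\partial M_r)$. Then \eqref{orth} gives
\[
Q(\sigma_r)=\frac\mu r\Vol(\partial M_r)+\mu^2Q(\kappa_r).
\]
The forms $\kappa_r$ are uniformly bounded for $r$ near $r_0$, and $\mu\to0^+$ as
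$r$ increases to $r_0$. So $Q(\sigma_r)>0$ for $r<r_0$ close to $r_0$. By
\eqref{taylor}, $\Vol(\varphi+t\sigma_r)>\Vol(\varphi)$ for small $t\neq0$.

Now let $r=r_0$. Then $\sigma=\sigma_{r_0}=\cL_v\varphi$ belongs to $\cZ$, and
$\Omega=*\cI\sigma=\cL_v{*\varphi}$ is closed. Suppose that
$\sigma=\cL_{v_0}\varphi$, with $v_0$ vanishing along the boundary. Then $v-v_0$
is a Killing field of a flat metric, so its components in the parallel frame are
locally affine functions. On the boundary it equals $\chi$, which contradicts
$\partial_z^2\chi=-\chi$. Thus $\sigma$ defines a nonzero class in $\cH_\varphi$.

The component of $\iota^*\Omega$ of degree three in the vertical variables is
$\sum_{l=4}^7d\chi_l\wedge(e_l\hook e^{4567})$. It is not zero, because $\chi$ is
not constant. We may therefore choose a $2$-form $\beta$ on $M=M_{r_0}$ with
$\int_{\partial M}\beta\wedge\Omega\ne0$. Assume that $\varphi_t$ is a family as
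in (1), with derivative $\dot\varphi$ at $t=0$. Stokes' formula gives
\[
\int_M(\varphi_t-\varphi)\wedge\Omega=t\int_{\partial M}\beta\wedge\Omega,
\qquad \int_M\sigma\wedge*_{\varphi_t}\varphi_t=0 .
\]
Differentiating the first identity, we get
$\int_M\dot\varphi\wedge\Omega\neq0$. Differentiating the second one and using
the symmetry of $\cI$, we get $\int_M\dot\varphi\wedge\Omega=0$. This
contradiction ends the proof. \hfill$\square$

\begin{remark}
{\rm The class found in (1) is generated by a vector field which is tangent to
the boundary and does not vanish there. It is an infinitesimal symmetry of the
boundary data which does not extend to a symmetry of $\varphi$. Assertion (2) and
the obstruction in (1) do not depend on the group of diffeomorphisms by which one
chooses to divide.}
\end{remark}

The topology of $M_r$ plays no role in the instability.

\begin{corollary}
There is an immersion of the closed $7$-ball into $\R^7$ for which the induced
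flat $G_2$-structure is not a local maximum of the volume among the closed
$G_2$-structures with the same boundary data.
\end{corollary}

\noindent{\it Proof:} Fix $r$ with $Q(\sigma_r)>0$. Consider
$W=[r,\infty)\times\R^6$, with coordinates $\varrho$ and $p=(\theta,z,y)$. It is
immersed in $\R^7$ by $(\varrho\cos\theta,\varrho\sin\theta,z,y)$. The form
$\alpha_r$ lifts to $W$. The lift vanishes for $\varrho\ge\frac9{10}$ and is
periodic in $p$ under a lattice, of covolume $m$ say. Take a nonzero function
$h\in C_c^\infty(\R^6)$ and put $\alpha^R=h(p/R)\,\alpha_r$. Then
$d\alpha^R=h(p/R)\,\sigma_r+O(1/R)$ on a support of volume $O(R^6)$. Therefore
\[
\lim_{R\to\infty}R^{-6}\,Q(d\alpha^R)=\frac{Q(\sigma_r)}m\int_{\R^6}h^2>0 .
\]
Fix $R$ so large that $Q(d\alpha^R)>0$. Let $M\subset W$ be a compact set with
smooth boundary, convex in the coordinates $(\varrho,p)$, which contains a
neighbourhood in $W$ of the support of $\alpha^R$. Then $M$ is a ball. The
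support meets $\partial M$ only in the face $\{\varrho=r\}$, where the pull-back
of $\alpha^R$ vanishes. So $d\alpha^R\in\cZ$, and \eqref{taylor} gives the
result. \hfill$\square$

\end{document}
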